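\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sym{\mathcal S}
\def\U{\mathcal U}
\def\a{\alpha}
\def\b{\beta}
\def\n{\nabla}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A sharp constant rank theorem for level sets]
{A sharp constant rank theorem and curvature estimates for the spatial
level sets of solutions to parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth parabolic equations $u_t=F(\n^2u,\n u,u,x,t)$ whose
convex spatial level surfaces obey the constant rank theorem. Under the same
condition we prove a weak Harnack inequality for every principal curvature, and
the preservation of quasiconcavity in convex rings with a lower curvature bound.
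We also find the necessary and sufficient condition for elliptic equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: for which parabolic equations do the
level surfaces of spatial quasiconcave solutions have a second fundamental form
of constant rank? Here $u(x,t)$ is {\it spatial quasiconcave} if, at each time
$t$, all superlevel sets of $u(\cdot,t)$ are convex.

The elliptic theory goes back to the convexity theorems of Gabriel \cite{Ga} for
the Green function, Lewis \cite{Le} for $p$-harmonic functions and
Caffarelli-Spruck \cite{CSp} for semilinear equations. In 1990, Korevaar
\cite{Ko} brought the constant rank method of Caffarelli-Friedman \cite{CF} to
level sets. For fully nonlinear equations, Bianchini-Longinetti-Salani
\cite{BLS} found two structural conditions that give quasiconcavity in convex
rings. Using the test function of Bian-Guan \cite{BG}, Bian-Guan-Ma-Xu
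\cite{BGMX} proved the constant rank theorem under the stronger of the two, and
Guan-Xu \cite{GX} under the weaker. A recent survey is \cite{Zh}.

On the quantitative side, lower bounds for the curvature of level sets in terms
of boundary data were given by Longinetti \cite{Lo}, Ma-Ou-Zhang \cite{MOZ},
Chang-Ma-Yang \cite{CMY} and Guan-Xu \cite{GX}. For convex solutions of elliptic
equations, Sz\'ekelyhidi-Weinkove \cite{SW} strengthened the constant rank
theorem to a weak Harnack inequality for each eigenvalue of the Hessian.

For the heat equation in a convex ring, Borell \cite{Bo} proved quasiconcavity
when the initial datum is zero, while Ishige-Salani \cite{IS} and Chau-Weinkove
\cite{CW} showed that quasiconcavity of the initial datum can be lost.
Sufficient conditions for its preservation by other equations are given in
\cite{KLM}. Chen-Shi \cite{CS} proved the constant rank theorem for spatial
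quasiconcave solutions of $u_t=F(\n^2u,\n u,u,t)$ when
\begin{equation}\label{old}
F(s^2A,s\theta,z,t)\ \text{ is locally concave in $(A,s)$ for fixed
$\theta\in\mathbb S^{n-1}$, $z$, $t$.}
\end{equation}
The later constant rank theorems of Chen-Ma-Salani \cite{CMS} and Chen \cite{Ch}
cover other operators, but they require $u$ to be quasiconcave in space and time
jointly, with $u_t>0$. All these conditions are only shown to be sufficient.
Necessary and sufficient conditions are known for a different problem, the
preservation of convexity of $u$ itself, by Janson-Tysk \cite{JT} and
Lions-Musiela \cite{LM}.

We study the equation
\begin{equation}\label{eq}
u_t=F(\n^2u,\n u,u,x,t)\quad\text{in }\Omega\times(0,T],
\end{equation}
with $\Omega\subset\R^n$ open and connected, $n\ge2$. Write $\Sym^n$ for the
symmetric $n\times n$ matrices. The function $F(r,p,z,x,t)$ is defined on
$\U\times[0,T]$, where $\U$ is open in
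$\Sym^n\times(\R^n\setminus\{0\})\times\R\times\R^n$. Throughout, $F$ and its
derivatives up to second order in $(r,p,z,x)$ are continuous, they are locally
Lipschitz in these variables uniformly in $t$, and
\[
(F^{\a\b}):=(\partial F/\partial r_{\a\b})>0.
\]
A {\it solution} has $u,\n u,\n^2u,u_t$ continuous and
$Ju:=(\n^2u,\n u,u,x)\in\U$. In particular $\n u\ne0$. The principal curvatures
$\kappa_1\le\dots\le\kappa_{n-1}$ of its spatial level surfaces are the
eigenvalues of the form $-\n^2u/|\n u|$ on $(\n u)^\perp$. Spatial
quasiconcavity implies $\kappa_1\ge0$.

A {\it flat configuration} consists of a point $(r,p,z,x,t)\in\U\times[0,T]$, a
unit vector $\xi\perp p$, a number $b$ and a matrix $Z\in\Sym^n$ such that
\[
r\xi=bp,\qquad Z\xi=0,\qquad r\text{ is negative definite on }E:=\{\xi,p\}^\perp.
\]
Thus $(r,p)$ describes a convex level surface with exactly one flat direction
$\xi$. Let $r_E^{-1}$ be the inverse of the restriction of the form $r$ to $E$,
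extended by zero on $E^\perp$; it is zero if $n=2$. With $s=1+b\sigma$, put
\begin{equation}\label{Theta}
\Theta(\sigma)=F\Big(s^2\big(r+\sigma Z+\sigma^2Zr_E^{-1}Z\big),\ sp,\ z,\
x+\frac{\sigma}{s}\,\xi,\ t\Big).
\end{equation}
Our structural condition is
\begin{equation}\label{S}
\Theta''(0)\le0\quad\text{for every flat configuration.}
\end{equation}
It follows from \eqref{old}. Indeed, $Zr_E^{-1}Z\le0$, and without this term the
curve in \eqref{Theta} is a straight line in the variables of \eqref{old}.

The first two theorems are the main results.

\begin{theorem}\label{th1}
Let $F$ satisfy \eqref{S}, and let $u$ be a solution of \eqref{eq} with
$\kappa_1\ge0$. If $R\le1$ and
$Q=\overline{B_{4R}(x_0)}\times[t_0-16R^2,t_0]\subset\Omega\times(0,T]$, then
for $k=1,\dots,n-1$,
\begin{equation}\label{harnack}
\frac1{R^{n+2}}\int_{t_0-5R^2}^{t_0-4R^2}\int_{B_R(x_0)}\kappa_k\,dx\,dt
\le C\inf_{B_R(x_0)\times(t_0-R^2,t_0]}\kappa_k.
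\end{equation}
Here $C$ depends only on $n$, $F$, a compact subset of $\U$ containing $Ju(Q)$,
and $\sup_Q|\n^3u|$, which is finite. Consequently, for each $t\in(0,T]$ the
second fundamental form of the spatial level surfaces has the same rank $l(t)$
at all points of $\Omega$, and $l(t)$ is nondecreasing.
\end{theorem}

\begin{theorem}\label{th2}
Let $F$ be smooth and suppose that \eqref{S} fails. Then on some cylinder
$\overline{B_\rho(x_0)}\times[t_0-\tau,t_0+\tau]$ the equation has smooth
solutions of both of the following kinds:
\begin{enumerate}
\item[(i)] a spatial quasiconcave solution whose second fundamental form has
rank $n-2$ at $(x_0,t_0)$ and rank $n-1$ at every other point;
\item[(ii)] a solution with $\kappa_1>0$ on the parabolic boundary and
$\kappa_1(x_0,t_0+\tau)<0$.
\end{enumerate}
\end{theorem}

Next let $\Omega=\Omega_0\setminus\overline{\Omega_1}$, where
$\Omega_1\Subset\Omega_0$ are bounded convex $C^2$ domains, and impose
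\begin{equation}\label{ring}
u(\cdot,0)=u_0,\qquad u=0\ \text{ on }\partial\Omega_0\times[0,T],\qquad
u=1\ \text{ on }\partial\Omega_1\times[0,T].
\end{equation}
In this setting quasiconcavity refers to the extension by $1$ in $\Omega_1$. Let
$\kappa^0$ and $\kappa^1$ be the minima of the principal curvatures of
$\partial\Omega_0$ and $\partial\Omega_1$.

\begin{theorem}\label{th3}
Let $F$ satisfy \eqref{S}, and let $u$ solve \eqref{eq}, \eqref{ring}, with
$Ju:\overline\Omega\times[0,T]\to\U$ continuous and $\n^3u$ bounded. If $u_0$ is
quasiconcave, then $u$ is spatial quasiconcave, and for $t>0$
\begin{equation}\label{est}
\kappa_1(x,t)\ge\min\{\kappa^0,\kappa^1e^{-A}\}\,e^{Au(x,t)}
\end{equation}
with $A=A_0(1+1/t)$. Here $A_0$ depends only on $n$, $F$, the range of $Ju$ and
$\sup|\n^3u|$. If \eqref{est} holds at $t=0$ with a constant $A\ge A_0$, then it
holds with that constant for all $t$.
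\end{theorem}

For elliptic equations fewer configurations have to be tested.

\begin{theorem}\label{th4}
Let $F$ be independent of $t$, and suppose that
\begin{equation}\label{S0}
\Theta''(0)\le0\quad\text{for every flat configuration with }
\Theta(0)=\Theta'(0)=0.
\end{equation}
Then for every $C^2$ solution of $F(Ju)=0$ in $\Omega$ with $\kappa_1\ge0$, the
second fundamental form of the level surfaces has constant rank. Conversely, if
$F$ is smooth and \eqref{S0} fails, there is a smooth quasiconcave solution in a
ball for which the rank is $n-2$ at the center and $n-1$ elsewhere.
\end{theorem}

Theorem \ref{th1} improves \cite[Theorem 1.1]{CS}: the structural condition is
strictly weaker, $F$ may depend on $x$, the solution need only be classical, and
the conclusion is quantitative. (As in \cite{BGMX}, we read the assumption
$F\in C^{2,1}$ of \cite{CS} as Lipschitz continuity of the second derivatives.)
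By Theorem \ref{th2}, the condition cannot be weakened further for smooth $F$.
This necessity is local; it does not concern a particular boundary value problem
or the smaller class of solutions in \cite{CMS,Ch}. In the same way, Theorem
\ref{th4} is the optimal form of the constant rank theorems in
\cite{Ko,BGMX,GX}. The bound \eqref{est} is stated in \cite[Theorem 1.2]{CS}
with $A$ constant, for solutions assumed to be spatial quasiconcave. In that
form it must already hold for $u_0$, as one sees by letting $t\to0$. Theorem
\ref{th3} proves the quasiconcavity, and allows flat points on the level
surfaces of $u_0$.

The expression $\Theta''(0)$ is implicit in the calculations of \cite{BGMX,CS},
where the term containing $r_E^{-1}$ is discarded. Guan-Xu \cite{GX} saw the
importance of that term. For convex solutions, Bian-Guan \cite{BG} observed that
a structural condition is needed only near degenerate Hessians. The form of
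\eqref{harnack} is suggested by \cite{SW}, and our use of inverse matrices is in
the spirit of Alvarez-Lasry-Lions \cite{ALL}. The main new tool is the
implicitly defined test function \eqref{test}. It is a smooth function of the
second fundamental form and is comparable to $\kappa_k$, so the eigenvalues do
not have to be split into good and bad ones.

Sections 2 to 5 contain the proofs of the four theorems, in order. Section 6
works out the conditions for some examples.

\section{Proof of Theorem \ref{th1}}

Latin indices run from $1$ to $n-1$. Greek indices run from $1$ to $n$ and are
summed when repeated. Superscripts on $F$ denote derivatives, and $D^2F$ is the
Hessian in $(r,p,z,x)$. Along a solution we write
\[
L=F^{\a\b}\partial_{\a\b}+F^{p_\a}\partial_\a-\partial_t,\qquad
\langle\zeta,\zeta'\rangle_F=F^{\a\b}\zeta_\a\zeta'_\b,\qquad
|\zeta|_F^2=\langle\zeta,\zeta\rangle_F.
\]
We work on a cylinder where $Ju$ stays in a compact set $\mathcal K\subset\U$
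and $\n^3u$ is bounded. A constant is {\it controlled} if it depends only on
$n$, $F$, $\mathcal K$ and this bound. All constants $C$ below are controlled.

\begin{lemma}\label{reg}
For any solution, $\n u$ and $\n^2u$ belong to $W^{2,1}_q$, for all $q<\infty$,
on compact subcylinders of $\Omega\times(0,T]$. In particular $\n^3u$ is
continuous. For a constant vector $\zeta$, almost everywhere
\begin{equation}\label{diff}
Lu_\zeta=-F^zu_\zeta-F^{x_\a}\zeta_\a,\qquad
Lu_{\zeta\zeta}=-F^zu_{\zeta\zeta}-D^2F[V_\zeta,V_\zeta],
\end{equation}
where $V_\zeta=(\n^2u_\zeta,\n u_\zeta,u_\zeta,\zeta)$.
\end{lemma}

\begin{proof}
The spatial difference quotients of $u$ are locally bounded. They solve linear
uniformly parabolic equations with equicontinuous leading coefficients and
bounded right sides. The interior $L^q$ estimates \cite[Chapter VII]{Li} give
$\n u\in W^{2,1}_q$ and the first identity. This identity has the form
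$\partial_tu_\zeta=F^{\a\b}u_{\zeta\a\b}+f$, where $F^{\a\b}$ is continuous and
$\n F^{\a\b}$, $\n f$, $\n^2u_\zeta$ lie locally in every $L^q$. Taking
difference quotients again gives $\n^2u\in W^{2,1}_q$ and the second identity.
The continuity of $\n^3u$ is the Sobolev embedding for $q>n+2$.
\end{proof}

Let $v$ be a smooth function of $(\n^2u,\n u)$. Then $v$ is locally in
$W^{2,1}_q$. By \eqref{diff} and the chain rule, $Lv$ agrees almost everywhere
with a continuous function of $(Ju,\n^3u,t)$. We always use this continuous
representative, for which the product and chain rules hold at every point.

Where $u_n>0$, put $\rho_i=u_i/u_n$ and
\begin{equation}\label{w}
w_{ij}=-u_{ij}+\rho_iu_{jn}+\rho_ju_{in}-\rho_i\rho_ju_{nn}.
\end{equation}
Each level surface is locally a graph over $(x_1,\dots,x_{n-1})$, with Hessian
$w/u_n$ and metric $I+\rho\otimes\rho$. So the $\kappa_i$ are the eigenvalues of
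the symmetric Weingarten matrix
\begin{equation}\label{a}
a=|\n u|^{-1}(I+\rho\otimes\rho)^{-1/2}\,w\,(I+\rho\otimes\rho)^{-1/2}.
\end{equation}
Condition \eqref{S} does not depend on the choice of orthonormal coordinates. At
any given point we may therefore arrange that
\begin{equation}\label{coord}
\n u=u_ne_n,\qquad u_n>0,\qquad (u_{ij})\text{ is diagonal.}
\end{equation}

\subsection{Calculations on the Weingarten matrix}

No sign is assumed for the $\kappa_i$ in this subsection. Fix a point,
coordinates \eqref{coord} and an index $j$. At that point set
\[
r=\n^2u,\qquad p=\n u,\qquad b_i=u_{in}/u_n,\qquad b=b_j,\qquad Z=\n^2u_j-2br.
\]
Keeping $p$, $z=u$, $x$, $t$ and $b$ frozen, define a function of two symmetric
matrices by
\begin{align*}
H(r,Z)={}&D^2F[V,V]+F^zr_{jj}-2bF^{x_j}\\
&+\frac4{u_n}\langle re_j,(Z+br)e_n\rangle_F-\frac{2r_{nn}}{u_n^2}|re_j|_F^2.
\end{align*}
Here $V=(2br+Z,re_j,0,e_j)$, and all derivatives of $F$ are taken at
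$(r,p,z,x,t)$.

\begin{lemma}\label{ident}
At the chosen point,
\begin{equation}\label{dw}
\n w_{ij}=-Ze_i+bw_{ii}e_i-b_iw_{jj}e_j,\qquad Lw_{jj}=H(r,Z).
\end{equation}
Moreover, suppose that $\tilde r,\tilde Z$ form a flat configuration together
with $\xi=e_j$ and the frozen data, and that $(\tilde r_{ik})$ is diagonal. Put
$d_i=-\tilde r_{ii}$. Then, with $F^{\a\b}$ taken at $\tilde r$,
\begin{equation}\label{HT}
H(\tilde r,\tilde Z)=\Theta''(0)
+2\sum_{i\ne j}\frac{|\tilde Ze_i-bd_ie_i|_F^2}{d_i}.
\end{equation}
\end{lemma}

\begin{proof}
At the point, $\rho_i=0$ and $u_n\n\rho_i=re_i=b_ip-w_{ii}e_i$. Hence
\[
\n w_{ij}=-(Z+2br)e_i+b\,re_i+b_i\,re_j,
\]
which gives the first formula. Next write
$w_{jj}=-u_{jj}+2u_j(u_{jn}/u_n)-u_j^2(u_{nn}/u_n^2)$. Since $u_j=0$ at the
point,
\[
Lw_{jj}=-Lu_{jj}+2bLu_j+4\langle\n u_j,\n(u_{jn}/u_n)\rangle_F
-\frac{2u_{nn}}{u_n^2}|\n u_j|_F^2.
\]
Inserting \eqref{diff} and $\n(u_{jn}/u_n)=(Z+br)e_n/u_n$ gives the second
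formula.

To prove \eqref{HT} we drop the tildes. Now $re_j=bu_ne_n$ and $r_{jj}=0$, so
\[
H=D^2F[V,V]-2bF^{x_j}+4b\langle e_n,Ze_n\rangle_F
+4b^2\langle e_n,re_n\rangle_F-2b^2F^{nn}r_{nn}.
\]
The curve in \eqref{Theta} has velocity $V$ at $\sigma=0$, and
\[
\Theta''(0)=D^2F[V,V]-2bF^{x_j}
+F^{\a\b}\big(4bZ+2b^2r+2Zr_E^{-1}Z\big)_{\a\b}.
\]
Finally,
\begin{align*}
F^{\a\b}Z_{\a\b}&=\langle e_n,Ze_n\rangle_F+\sum_{i\ne j}\langle e_i,Ze_i\rangle_F,\\
F^{\a\b}r_{\a\b}&=2\langle e_n,re_n\rangle_F-F^{nn}r_{nn}-\sum_{i\ne j}d_iF^{ii},\\
F^{\a\b}(Zr_E^{-1}Z)_{\a\b}&=-\sum_{i\ne j}|Ze_i|_F^2/d_i.
\end{align*}
Subtracting $\Theta''(0)$ from $H$ leaves the sum of squares in \eqref{HT}.
\end{proof}

The next lemma carries \eqref{S} from flat configurations to arbitrary points.

\begin{lemma}\label{key}
Assume \eqref{S}. In the coordinates \eqref{coord}, for every $j$ and every real
number $\delta>-\kappa_1$,
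\begin{equation}\label{keyineq}
La_{jj}\le2\sum_{i\ne j}\frac{|\n a_{ij}|_F^2}{a_{ii}+\delta}
+C\big(|a_{jj}|+|\delta|+|\n a_{jj}|\big),
\end{equation}
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Since $w_{ii}+u_n\delta>0$ for all $i$, we can set
\[
G=2\sum_{i\ne j}\frac{|\n w_{ij}|_F^2}{w_{ii}+u_n\delta}\ge0,\qquad
\eta=|w_{jj}|+u_n|\delta|+|\n w_{jj}|>0.
\]
We first show that
\begin{equation}\label{keyw}
Lw_{jj}\le G+C\eta.
\end{equation}
By \eqref{dw}, $Lw_{jj}\le C_0$ for a controlled $C_0$. So we may assume
$G\le C_0$ and $\eta\le\eta_0$, where $\eta_0>0$ is a small controlled constant.

Form $\tilde r$ from $r$ by replacing $r_{jj}$ with $0$ and, for $i\ne j$,
replacing $r_{ii}$ with $-d_i$, where
\[
d_i=w_{ii}+u_n\delta+\eta.
\]
Form $\tilde Z$ from $Z$ by setting its $j$-th row and column equal to zero.
Since $Ze_j=-\n w_{jj}$, we have $|\tilde r-r|+|\tilde Z-Z|\le C\eta$. For small
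$\eta_0$, the point $(\tilde r,p,z,x)$ lies in a fixed compact neighborhood of
$\mathcal K$ in $\U$. Also $\tilde re_j=bp$, so we have a flat configuration.

Passing from $(r,Z)$ to $(\tilde r,\tilde Z)$ changes $H$ by at most $C\eta$,
because $D^2F$ is Lipschitz. It increases the form $|\cdot|_F^2$ by at most a
factor $1+C\eta$. By \eqref{dw},
$|\tilde Ze_i-bd_ie_i+\n w_{ij}|\le C\eta$ for $i\ne j$. Thus \eqref{HT} and
\eqref{S} give
\[
Lw_{jj}\le2(1+C\eta)\sum_{i\ne j}
\frac{(|\n w_{ij}|_F+C\eta)^2}{(w_{ii}+u_n\delta)+\eta}+C\eta.
\]
By the inequality $(y+y')^2/(d+\eta)\le y^2/d+y'^2/\eta$, the right side is at
most $(1+C\eta)(G+C\eta)+C\eta$. As $G\le C_0$, this proves \eqref{keyw}.

At the point, $(I+\rho\otimes\rho)^{-1/2}$ equals $I$ and has zero gradient.
Hence \eqref{a} gives $a_{ii}=w_{ii}/u_n$, $\n a_{ij}=\n w_{ij}/u_n$ for
$i\ne j$, and
\[
\n a_{jj}=\frac{\n w_{jj}}{u_n}+O(|w_{jj}|),\qquad
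La_{jj}=\frac{Lw_{jj}}{u_n}+O(|w_{jj}|+|\n w_{jj}|).
\]
Dividing \eqref{keyw} by $u_n$ yields \eqref{keyineq}.
\end{proof}

\begin{lemma}\label{implicit}
Assume \eqref{S}. Let $\phi>0$ and $\delta$ be smooth functions of
$(\n^2u,\n u)$. Suppose that the numbers $\pi_i=\phi/(\kappa_i+\delta)$ lie in
$(0,1]$ and that their sum is independent of $(x,t)$. Then
\begin{equation}\label{impl}
\Big(\sum_i\pi_i\Big)L\phi-\Big(\sum_i\pi_i^2\Big)L\delta
\le C\big(\phi+|\delta|+|\n\phi|+|\n\delta|\big),
\end{equation}
with $C$ independent of $\phi$ and $\delta$.
\end{lemma}

\begin{proof}
Fix a point and coordinates \eqref{coord} with $a_{ii}=\kappa_i$. Near the point
put $M=(a+\delta I)/\phi$. Then $\tr M^{-1}$ is constant, and
$M^{-1}=\operatorname{diag}(\pi_i)$ at the point. Applying $\n$ and $L$ to
$\tr M^{-1}$ gives
\[
\sum_j\pi_j^2\n M_{jj}=0,\qquad
\sum_j\pi_j^2LM_{jj}=2\sum_{i,j}\pi_j^2\pi_i|\n M_{ij}|_F^2.
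\]
Since $a=\phi M-\delta I$, it follows that the left side of \eqref{impl} equals
\begin{equation}\label{sum}
\sum_j\pi_j^2\Big(La_{jj}-2\phi\sum_i\pi_i|\n M_{ij}|_F^2\Big).
\end{equation}
For $i\ne j$ we have $|\n a_{ij}|_F^2/(a_{ii}+\delta)=\phi\pi_i|\n M_{ij}|_F^2$.
So when \eqref{keyineq} is inserted in \eqref{sum}, the terms with $i\ne j$
cancel exactly. Furthermore,
\[
|a_{jj}|\le\frac{\phi}{\pi_j}+|\delta|,\qquad
|\n a_{jj}|\le\phi|\n M_{jj}|+\frac{|\n\phi|}{\pi_j}+|\n\delta|.
\]
Therefore \eqref{sum} is at most
\[
\phi\sum_j\big(C\pi_j^2|\n M_{jj}|_F-2\pi_j^3|\n M_{jj}|_F^2\big)
+C\big(\phi+|\delta|+|\n\phi|+|\n\delta|\big).
\]
The $j$-th term of the sum is at most $C^2\pi_j/8$, and \eqref{impl} follows.
\end{proof}

\subsection{The test function and the proof of Theorem \ref{th1}}

Now let $\kappa_1\ge0$. Fix $k$ and $\e>0$, and define $\phi>0$ by
\begin{equation}\label{test}
\sum_{i=1}^{n-1}\frac{\phi}{\kappa_i+\e+\phi}=k-\frac12.
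\end{equation}
The left side is $\phi\tr(a+(\e+\phi)I)^{-1}$. As a function of $\phi$ it
increases from $0$ to $n-1$ with positive derivative. Hence $\phi$ is uniquely
determined, and it is a smooth function of $(\n^2u,\n u)$.

\begin{proposition}\label{super}
Under the assumptions of Theorem \ref{th1},
\begin{equation}\label{phi}
\frac{\kappa_k+\e}{2n}\le\phi\le2n(\kappa_k+\e),\qquad
L\phi\le C(\phi+|\n\phi|),
\end{equation}
with $C$ independent of $\e$.
\end{proposition}

\begin{proof}
Let $1>\pi_1\ge\dots\ge\pi_{n-1}>0$ be the terms in \eqref{test}. Then
\[
k\pi_k\le k-\tfrac12\le k-1+(n-k)\pi_k.
\]
So $\frac1{2n}\le\pi_k\le1-\frac1{2n}$, which gives the bounds for
$\phi/(\kappa_k+\e)=\pi_k/(1-\pi_k)$. Next,
\[
\sum_i\pi_i(1-\pi_i)\ge\frac12\sum_i\operatorname{dist}(\pi_i,\mathbb Z)
\ge\frac12\operatorname{dist}\Big(k-\frac12,\mathbb Z\Big)=\frac14.
\]
Lemma \ref{implicit} with $\delta=\phi+\e$ now gives
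$L\phi\le C(\phi+\e+|\n\phi|)$, and $\e\le2n\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Along $u$, the coefficients $F^{\a\b}$ have controlled spatial gradients. So
\eqref{phi} can be written as
\[
\partial_\a(F^{\a\b}\phi_\b)+B\cdot\n\phi-C\phi-\phi_t\le0\quad\text{in }Q,
\]
with $B$ measurable and $|B|\le C$. We use the weak Harnack inequality for
uniformly parabolic equations in divergence form with bounded coefficients
(\cite{Tr}, \cite[Theorem 6.18]{Li}). It states that a nonnegative supersolution
in $Q$ satisfies \eqref{harnack} in place of $\kappa_k$, with a constant
depending only on $n$, the ellipticity and the bounds for the coefficients.
Apply it to $\phi$, use the bounds in \eqref{phi}, and let $\e\to0$. This proves
\eqref{harnack}.

Suppose $\kappa_k(x_0,t_0)=0$. By \eqref{harnack} and continuity, $\kappa_k=0$
on $B_R(x_0)\times\{t_0-4R^2\}$ for every admissible $R$. Let $y\in\Omega$ and
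$0<t<t_0$. Join $x_0$ to $y$ by a polygonal path in $\Omega$, divide it into $N$
pieces of equal length, and put $R^2=(t_0-t)/(4N)$. For large $N$ the pieces are
shorter than $R$, and $R$ is admissible along the path at all times in
$[t,t_0]$. After $N$ steps we get $\kappa_k(y,t)=0$. By continuity,
$\kappa_k=0$ on $\Omega\times(0,t_0]$. Since $k$ is arbitrary, both assertions
about the rank follow.
\end{proof}

\section{Proof of Theorem \ref{th2}}

In this section $F$ is smooth. Choose a flat configuration with $\Theta''(0)>0$.
By continuity we may take its time in $(0,T)$. Translate and rotate so that it
lies at $(x,t)=(0,0)$, with $\xi=e_1$, $p=|p|e_n$ and $(r_{ij})$ diagonal. We
write $F[v]=F(Jv,t)$. A derivative with $m$ spatial and $m'$ time
differentiations has {\it weight} $m+2m'$.

We need local solutions with a prescribed Taylor polynomial. They come from a
standard scaling argument.

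\begin{lemma}\label{local}
Let $v(x)$ be a polynomial of degree at most $6$ with $Jv(0)\in\U$.
\begin{enumerate}
\item[(a)] There is a smooth solution of $u_t=F[u]$ in a full neighborhood of
$(0,0)$ with $u(x,0)-v(x)=O(|x|^7)$.
\item[(b)] If $F$ is independent of $t$ and $F[v]=O(|x|^3)$, there is a smooth
solution of $F[u]=0$ near $0$ with $u-v=O(|x|^5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is a polynomial $P(x,t)$ with $P(\cdot,0)=v$ such that the derivatives
of $P_t-F[P]$ of weight at most $4$ vanish at the origin. Indeed, these
conditions determine successively the terms of weight at most $6$ that contain
$t$, $t^2$ and $t^3$.

For $m=4,6$, let $X_m$ be the space of functions on
$\overline{B_1}\times[-1,1]$ of parabolic H\"older class $m+\frac12$ whose
derivatives of weight at most $m$ vanish at the origin. For small
$(\e,y)\in\R\times X_6$ put
\[
\mathcal G(\e,y)=P_t+y_t-F(\n^2P+\n^2y,\ \n P+\e\n y,\ P+\e^2y,\ \e x,\ \e^2t),
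\]
where $P$ and its derivatives are evaluated at $(\e x,\e^2t)$. By the choice of
$P$, $\mathcal G$ takes values in $X_4$. It is a $C^1$ map,
$\mathcal G(0,0)=0$, and $D_y\mathcal G(0,0)=\partial_t-\Delta_0$, where
$\Delta_0=F^{\a\b}(Jv(0),0)\partial_{\a\b}$.

This operator has a bounded right inverse $\mathcal R:X_4\to X_6$. To construct
it, extend $f\in X_4$ by a bounded linear operator to a function compactly
supported in $\R^n\times(-2,2)$. Solve $y_t-\Delta_0y=f$ with $y=0$ at $t=-2$.
The Schauder estimate \cite[Chapter IV, Theorem 5.1]{LSU} bounds $y$ in the
class $6+\frac12$. Then subtract from $y$ its Taylor polynomial of weight $6$.
This polynomial is annihilated by $\partial_t-\Delta_0$, because the Taylor
polynomial of $f$ of weight $4$ is zero.

The implicit function theorem, applied to
$(\e,f)\mapsto\mathcal G(\e,\mathcal Rf)$, gives $\e>0$ and $y\in X_6$ with
$\mathcal G(\e,y)=0$. Then $u=P+\e^2y(x/\e,t/\e^2)$ is the required solution. It
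is smooth by interior regularity.

(b) Repeat the argument without $t$. Take $P=v$, use the H\"older classes
$4+\frac12$ and $2+\frac12$, and invert $\Delta_0$ by its Newtonian potential.
\end{proof}

Suppose now that
\begin{equation}\label{jet}
Jv(0)=(r,p,z,0),\qquad \n^2v_1(0)=2br+Z.
\end{equation}
Such polynomials exist, since the derivatives $v_{1\a\b}(0)$, $\a\le\b$, can be
prescribed independently. Let $u$ be given by Lemma \ref{local}(a), and let
$\mu$ be the least eigenvalue of the matrix \eqref{w}. It is simple near the
origin, hence smooth there, and by \eqref{a} it has the sign of $\kappa_1$.

\begin{lemma}\label{mu}
Let $\gamma\in\R$. By changing only the derivatives $v_{11\a\b}(0)$ we can
arrange that, at the origin,
\[
\mu=0,\qquad\n\mu=0,\qquad\n^2\mu=\gamma I,\qquad
\mu_t=\gamma F^{\a\a}-\Theta''(0).
\]
\end{lemma}

\begin{proof}
At the origin $w$ is diagonal, $w_{11}=0$, and $w_{ii}>0$ for $i\ge2$. If
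$\partial,\partial'$ are first derivatives in space or time, the perturbation
formulas for a simple eigenvalue give
\begin{equation}\label{pert}
\partial\mu=\partial w_{11},\qquad
\partial\partial'\mu=\partial\partial'w_{11}
-2\sum_{i\ge2}\frac{\partial w_{1i}\,\partial'w_{1i}}{w_{ii}}.
\end{equation}
By Lemma \ref{ident} with $j=1$, we get $\n\mu=-Ze_1=0$ and
$F^{\a\b}\mu_{\a\b}-\mu_t=\Theta''(0)$. By \eqref{pert} and \eqref{w},
$\mu_{\a\b}+v_{11\a\b}$ depends only on the derivatives of $v$ of order at most
$3$. So $\n^2\mu$ can be prescribed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\gamma_0=\Theta''(0)/F^{\a\a}>0$.

(i) Take $\gamma=\gamma_0$, so that $\mu_t=0$ at the origin. Then replace $v$ by
$v-Nx_1^6$. By the equation, the derivatives of $u$ of weight at most $5$ at the
origin do not depend on $N$, while $u_{11tt}$ decreases by $720N(F^{11})^2$. By
\eqref{pert} and \eqref{w}, $\mu_{tt}$ increases by the same amount, and the
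other space-time derivatives of $\mu$ of order at most $2$ are unchanged. For
large $N$ the space-time Hessian of $\mu$ is therefore positive definite. So
$\mu>0$ in a punctured neighborhood of the origin, and the rank is as stated.

By the implicit function theorem, for $(c,t)$ near $(z,0)$ the set
$\{u(\cdot,t)\ge c\}$ agrees, in a fixed neighborhood of $0$, with the epigraph
of a function on a fixed ball of $\R^{n-1}$. This function has Hessian
$w/u_n\ge0$, so it is convex. Hence $u$ is spatial quasiconcave on
$\overline{B_\rho}\times[-\rho^3,\rho^3]$ for small $\rho$.

(ii) Take $\gamma=\gamma_0/2$. Then
\[
\mu=\frac{\gamma_0}4|x|^2-\frac{\Theta''(0)}2\,t+O(|x|^3+|x||t|+t^2).
\]
For small $\rho$ this is positive on the parabolic boundary of
$\overline{B_\rho}\times[-\rho^3,\rho^3]$ and negative at $(0,\rho^3)$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We use Lemma \ref{implicit} with a second test function, which is defined
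whatever the sign of $\kappa_1$.

\begin{proposition}\label{comp}
Assume \eqref{S}. Let $u$ be a solution on a bounded cylinder
$Q=D\times(t_1,t_2]$, with $Ju:\overline Q\to\U$ continuous and $\n^3u$ bounded.
There is a controlled constant $C_1$ with the following property. If $g\ge0$, if
$g,\n g,\n^2g,g_t$ are continuous on $\overline Q$, and if
$Lg\ge C_1(g+|\n g|)$, then
\[
\sup_Q(g-\kappa_1)^+\le e^{C_1(t_2-t_1)}\sup_{\partial_pQ}(g-\kappa_1)^+,
\]
where $\partial_pQ$ is the parabolic boundary.
\end{proposition}

\begin{proof}
For $\e>0$ define $\psi<\kappa_1$ by
\[
\sum_i\frac{\e}{\kappa_i-\psi}=1.
\]
As before, $\psi$ is a smooth function of $(\n^2u,\n u)$. The terms $\pi_i$ of
this sum satisfy $\pi_1\ge1/n$ and $\sum\pi_i^2\ge1/n$. So
$\psi\ge\kappa_1-n\e$, and Lemma \ref{implicit} with $\phi=\e$, $\delta=-\psi$
gives
\[
L\psi\le C_1(|\psi|+|\n\psi|+\e).
\]
Then $v=\psi-g$ satisfies $Lv\le C_1(|v|+|\n v|+\e)$. We write this as
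$L'v\le C_1\e$, where $L'=L+B\cdot\n+c$ has measurable coefficients
$|B|,|c|\le C_1$. Let $m=\sup_{\partial_pQ}(g-\kappa_1)^+$ and
\[
\tilde v=v+\big(m+n\e+C_1\e(t-t_1)\big)e^{C_1(t-t_1)}.
\]
Then $L'\tilde v\le0$ in $Q$ and $\tilde v\ge0$ on $\partial_pQ$. The maximum
principle in $W^{2,1}_{n+1,\rm loc}\cap C(\overline Q)$ \cite[Chapter VII]{Li}
gives $\tilde v\ge0$. Now let $\e\to0$.
\end{proof}

With $g=0$, the proposition says that the inequality $\kappa_1\ge0$ passes from
the parabolic boundary to the interior. By Theorem \ref{th2}(ii), this property
also characterizes \eqref{S} for smooth $F$.

\begin{proof}[Proof of Theorem \ref{th3}]
Since $\n u\ne0$, we have $0<u<1$ in $\Omega$. Hence $\kappa_1\ge\kappa^0$ on
$\partial\Omega_0$ and $\kappa_1\ge\kappa^1$ on $\partial\Omega_1$. Also
$\kappa_1\ge0$ at $t=0$, so $\kappa_1\ge0$ everywhere by Proposition \ref{comp}.
For $0<c<1$, the compact set $\overline{\Omega_1}\cup\{u(\cdot,t)\ge c\}$ is thus
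locally convex. It is connected, because the ascending gradient lines of
$u(\cdot,t)$ end on $\partial\Omega_1$. By the Tietze-Nakajima theorem it is
convex.

Fix $t_0\in(0,T]$ and $A_0\ge1$, and put
\[
A(t)=A_0(1+1/t),\qquad
g=\min\{\kappa^0e^{A(t_0)},\kappa^1\}\,e^{A(t)(u-1)}.
\]
We have $|\n u|_F^2\ge1/C$, $|Lu|\le C$ and $|A'|\le A^2/A_0$. Therefore
\[
Lg-C_1(g+|\n g|)\ge g\big(A^2|\n u|_F^2-CA-|A'|\big)
\ge gA^2\Big(\frac1C-\frac{C+1}{A_0}\Big)\ge0
\]
for a controlled $A_0$. Since $A(t)$ decreases, $g\le\kappa_1$ on
$\partial\Omega\times(0,t_0]$.

We claim that $\sup_\Omega(g-\kappa_1)^+(\cdot,\tau)\to0$ as $\tau\to0$. Given
$\e>0$, compactness gives $\gamma>0$ such that
$\kappa_1\ge\kappa^1-\e\ge g-\e$ wherever $u\ge1-\gamma$. Elsewhere
$g(\cdot,\tau)\le\kappa^1e^{-\gamma A(\tau)}\to0$. This proves the claim. Apply
Proposition \ref{comp} on $\Omega\times(\tau,t_0]$ and let $\tau\to0$. We get
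$g\le\kappa_1$ at time $t_0$, which is \eqref{est}.

For constant $A\ge A_0$, take $g$ to be the right side of \eqref{est}. It
satisfies the same differential inequality, and $g\le\kappa_1$ on the whole
parabolic boundary by assumption. So Proposition \ref{comp} applies directly.
\end{proof}

\section{Proof of Theorem \ref{th4}}

\subsection{Sufficiency}

We realize $u$ locally as a stationary solution of an equation that satisfies
\eqref{S}. Fix $x_0\in\Omega$, and write $r=r'+c\,p\otimes p$ with $r'(p,p)=0$.
Since $\partial F/\partial c>0$, the zero set of $F$ near $Ju(x_0)$ is a graph
$c=h(r',p,z,x)$, where $h$ is as regular as $F$. Define
$\tilde F=c-h(r',p,z,x)$ for all $c\in\R$. Then
\begin{equation}\label{shift}
\tilde F(r+c_0\,p\otimes p,p,z,x)=\tilde F(r,p,z,x)+c_0\qquad(c_0\in\R).
\end{equation}
Near the graph, $F$ is the product of $\tilde F$ and a positive continuous
function. It follows that $(\tilde F^{\a\b})>0$ on the graph, and then
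everywhere by \eqref{shift}.

Let $\tilde\Theta$ be the function \eqref{Theta} for $\tilde F$. For a flat
configuration based on the graph, $\Theta$ is a positive continuous multiple of
$\tilde\Theta$. So $\Theta'(0)=0$ if and only if $\tilde\Theta'(0)=0$, and in
that case $\Theta''(0)$ and $\tilde\Theta''(0)$ have the same sign.

Now take any flat configuration for $\tilde F$. Adding $c_0\,p\otimes p$ to $r$
and $c_1\,p\otimes p$ to $Z$ gives another one, with the same $b$ and
$Zr_E^{-1}Z$. By \eqref{shift} this adds $c_0+c_1\sigma$ to
$\tilde\Theta(\sigma)$. We can thus achieve
$\tilde\Theta(0)=\tilde\Theta'(0)=0$ without changing $\tilde\Theta''(0)$.
Hence \eqref{S} for $\tilde F$ is equivalent to \eqref{S0} for $F$ on the graph.

Near $x_0$, $u$ is a stationary solution of $u_t=\tilde F(Ju)$. By Theorem
\ref{th1} the rank is locally constant, and so it is constant in $\Omega$.

\subsection{Necessity}

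Take a flat configuration with $\Theta(0)=\Theta'(0)=0<\Theta''(0)$, normalized
as in Section 3. Let $v$ satisfy \eqref{jet}, and put $f=F[v]$. Then
$f(0)=\Theta(0)=0$ and $f_1(0)=\Theta'(0)=0$.

The operator $\Delta_0$ maps the homogeneous polynomials of degree $m+2$ in
$x''=(x_2,\dots,x_n)$ onto those of degree $m$. So, by adding to $v$ a cubic
form in $x''$, we can achieve $\n f(0)=0$ while keeping \eqref{jet}. Next apply
Lemma \ref{mu} with $\gamma=\gamma_0$. For the corresponding parabolic solution,
at the origin,
\[
0=\mu_t=-u_{11t}+2bu_{1t}=-f_{11}(0).
\]
So the quadratic part of $f$ has no $x_1^2$ term. We remove it by adding
$x_1P_3(x'')+P_4(x'')$ to $v$, with $P_m$ homogeneous of degree $m$: first $P_3$
cancels the terms containing $x_1$, and then $P_4$ cancels the rest. This
changes neither $v_{11\a\b}(0)$ nor the derivatives of lower order.

Now $F[v]=O(|x|^3)$. Lemma \ref{local}(b) gives a solution with $\mu=0$,
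$\n\mu=0$ and $\n^2\mu=\gamma_0I$ at $0$. As in Section 3, it is quasiconcave in
a small ball and has the stated rank. \qed

\section{Examples}

Write $q=|p|$ and $\nu=p/q$. For $r\in\Sym^n$ and $p\ne0$ consider
\begin{equation}\label{iso}
F=\mathcal A(q)\big(\tr r-r(\nu,\nu)\big)+\mathcal B(q)\,r(\nu,\nu)+f(q),
\end{equation}
where $\mathcal A>0$, $\mathcal B>0$ and $f$ are smooth. They may also depend on
$z$ and $t$, which act as parameters.

\begin{proposition}\label{class}
The operator \eqref{iso} satisfies \eqref{S} if and only if, as functions of
$q$, $q^2\mathcal B$ is constant, $f$ is concave and, when $n\ge3$,
$q\sqrt{\mathcal A}$ is convex.
\end{proposition}

\begin{proof}
Put $h=q\sqrt{\mathcal A}$ and $g=q^2\mathcal B$. Take $\xi=e_1$, $\nu=e_n$, and
$(r_{ij})$ diagonal with $d_i=-r_{ii}$. Sums run from $2$ to $n-1$. With
$Y=r+\sigma Z+\sigma^2Zr_E^{-1}Z$,
\[
q^2\Theta(\sigma)=h(sq)^2\sum_iY_{ii}+g(sq)Y_{nn}+q^2f(sq).
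\]
The entry $Z_{nn}$ enters $q^2\Theta''(0)$ only through $2bq\,g'(q)Z_{nn}$. So
\eqref{S} forces $g'=0$. When $g'=0$,
\begin{align*}
q^2\Theta''(0)={}&b^2q^2\Big(q^2f''-2hh''\sum_id_i\Big)\\
&-2\sum_{i,k}\frac{(hZ_{ik}-bqh'd_i\delta_{ik})^2}{d_i}
-2g\sum_i\frac{Z_{in}^2}{d_i}.
\end{align*}
The maximum of the second line over $Z$ is zero. Since $b$ and the numbers
$d_i>0$ are arbitrary, the result follows.
\end{proof}

For instance, the equation
\[
u_t=|\n u|\operatorname{div}\Big(\frac{\n u}{|\n u|}\Big)
+\frac{u_{\nu\nu}}{|\n u|^2}
\]
satisfies \eqref{S} in every dimension. It satisfies \eqref{old} on no open set,
since $F(s^2A,s\theta)$ is linear in $A$ and has a nonzero mixed derivative in
$(A,s)$. On the other hand, \eqref{S} fails for the heat equation, for the
$p$-Laplace flow with $p>1$, and for the mean curvature flow of graphs. By
Theorem \ref{th2}, the space-time quasiconcavity assumed in \cite{CMS,Ch} cannot
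be relaxed to spatial quasiconcavity.

For the elliptic equation given by \eqref{iso}, the operator $\tilde F$ of
Section 5 is $F/(q^2\mathcal B)$. So \eqref{S0} holds if and only if
$f/(q^2\mathcal B)$ is concave and, when $n\ge3$,
$\sqrt{\mathcal A/\mathcal B}$ is convex. These are the two conditions of
Korevaar \cite{Ko}, written for superlevel sets. Theorem \ref{th4} shows that
they are necessary when $n\ge3$.

Finally, along the curve in \eqref{Theta} the direction $\xi$ stays flat. Hence
\eqref{S} and \eqref{S0} involve only the values of $F$ where the Gauss
curvature $\kappa_1\cdots\kappa_{n-1}$ vanishes. Adding to $F$ the product of
this curvature and any smooth function affects neither condition, as long as
$(F^{\a\b})$ stays positive. In the plane, for example,
\[
F=\mathcal A(p,z,x)\big(\tr r-r(\nu,\nu)\big)+|p|^{-2}r(\nu,\nu)
\]
satisfies both conditions for every smooth $\mathcal A>0$. The conditions in
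\cite{BGMX,GX} require $\{F\ge0\}$ to be locally convex in $(r(\nu,\nu),x)$ when
the other variables are fixed, which forces $\mathcal A$ to be convex in $x$. So
Theorem \ref{th4} covers equations that those theorems do not.

\end{document}
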